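# Optimal rates and an anomalous boundary exponent in the homogenization of fractional divergence-form equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $-\operatorname{div}^s(a_\varepsilon\nabla^s u)=f$, where $\nabla^s$ is the Riesz fractional gradient and $a_\varepsilon$ is a bounded measurable matrix oscillating at scale $\varepsilon$. Its homogenization was known only qualitatively. For periodic coefficients we prove a scale of optimal operator-norm error estimates and compute the exact asymptotic size of the error. In particular, the $L^2$ rate is $\varepsilon^s$ on every $C^1$ domain. We obtain the same asymptotics in mean square for random media with a finite range of dependence. In weak norms the rate can be limited by a boundary exponent, which we compute explicitly from the contrast between the interior and exterior effective matrices.

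## 1. Introduction

### 1.1 The problem

Let $n\ge2$, $0<s<1$, and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. The operator $\nabla^s$ is the Fourier multiplier $i\xi|\xi|^{s-1}$. We put $\operatorname{div}^s=\nabla^s\cdot$ and $\Lambda=(-\Delta)^{1/2}$.

We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\mathbb R^n)$, with $\|\cdot\|=\|\cdot\|_0$, and $|\cdot|_r$ for the norm of the restriction space $H^r(\Omega)$. The closure of $C_c^\infty(\Omega)$ in $H^r$ is $\widetilde H^r$.

Let $A,B$ be bounded, measurable, uniformly elliptic real matrix fields, not necessarily symmetric. They are either $\mathbb Z^n$-periodic, or $\mathbb R^n$-stationary random fields with a finite range of dependence. The symbol $\mathbb E$ denotes the cell average or the expectation. Let $A_+$ be the classical homogenized matrix of $A$, and let $A_-=\mathbb EB$. For $0<\varepsilon<1$ set
$$a_\varepsilon=A(\cdot/\varepsilon)1_\Omega+B(\cdot/\varepsilon)1_{\Omega^c},\qquad a_0=A_+1_\Omega+A_-1_{\Omega^c}.$$
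For $f\in H^{-s}(\Omega)$ and $0\le\varepsilon<1$, let $u_\varepsilon\in\widetilde H^s$ be the Lax–Milgram solution of
$$L_\varepsilon u_\varepsilon:=-\operatorname{div}^s(a_\varepsilon\nabla^su_\varepsilon)=f\quad\text{in }\Omega .$$
The choice $B=A$ describes a medium filling all of space. A constant $B$ is a prescribed exterior coefficient, as in [CCM].

### 1.2 Previous results

Caponi, Carbotti and Maione [CCM] proved $H$-compactness for these operators when the exterior coefficient is fixed. Buchinger et al. [BB+] removed that restriction. They showed that the limit coefficient is the local $H$-limit inside $\Omega$ and the weak-$*$ limit outside, so that $u_\varepsilon\rightharpoonup u_0$. Brusca et al. [BC+] treated monotone operators.

In the periodic case, Douanla [D] identified the two-scale limit, found $\varepsilon^s$ as the natural amplitude of the oscillations, and constructed correctors that converge strongly. None of these results gives a rate for $u_\varepsilon-u_0$, and [D] lists rates and stochastic homogenization among further problems. Rates are known for the different class of operators with oscillating jump kernels [CCKW, KNW].

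The main obstacle to rates is that $a_0$ jumps exactly on $\partial\Omega$, and the nonlocal equation sees this jump. The boundary regularity theory of $(-\Delta)^s$, for example [BN], therefore does not apply to $u_0$.

### 1.3 Results

Define the contrast
$$\kappa=\min\Big\{1,\ \min_{|p|=1}\frac{A_-p\cdot p}{A_+p\cdot p}\Big\}.$$
We always assume one of the following two conditions, which also defines $\alpha\in(0,\frac12]$.

* **(C)** $\Omega$ is of class $C^1$, and $\cos(\pi\alpha)=\sqrt{1-\kappa}\,\cos(\pi s/2)$.
* **(L)** $\Omega$ is Lipschitz, $A_\pm$ are symmetric, and $\cos(\pi\alpha)=\sqrt{1-\kappa}$.

In case (C) we always have $2\alpha>s$.

Let $\chi_p=p_j\chi_j$ be the classical corrector, so that $\operatorname{div}A(p+\nabla\chi_p)=0$. In the periodic case it has mean zero. If $B=A=A^T$, then
$$(A_--A_+)p\cdot p=\mathbb E[A\nabla\chi_p\cdot\nabla\chi_p]\ge0,\tag{1.1}$$
and hence $\alpha=\frac12$ on every Lipschitz domain.

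For $0<\beta<1$, let $\nu_\beta(dz)=c|z|^{-n-2+2\beta}dz$, normalized by $\int|e^{iz\cdot\xi}-1|^2\nu_\beta(dz)=|\xi|^{2-2\beta}$. Define a symmetric matrix by
$$Q_\beta p\cdot p=\int\mathbb E|\chi_p(\cdot+z)-\chi_p|^2\,\nu_\beta(dz).$$
In the periodic case this equals $\mathbb E|\Lambda^{1-\beta}\chi_p|^2$.

Finally, let $w_\varepsilon=\varepsilon1_\Omega\chi_j(\cdot/\varepsilon)G_j$, where $G$ is $\nabla^su_0$ mollified and cut off near $\partial\Omega$ at scale $\varepsilon$; see (4.3). The corrected error is
$$e_\varepsilon=\nabla^s(u_\varepsilon-u_0-\Lambda^{1-s}w_\varepsilon)=\nabla^su_\varepsilon-\nabla^su_0-\nabla w_\varepsilon .$$

**Theorem A (periodic media).** *For $0<\beta<2\alpha$ and every $f\in H^{\beta-s}(\Omega)$,*
$$\|u_\varepsilon-u_0\|_{s-\beta}\le C\varepsilon^\beta|f|_{\beta-s},\tag{1.2}$$
$$\lim_{\varepsilon\to0}\varepsilon^{-2\beta}\|u_\varepsilon-u_0\|_{s-\beta}^2=\int_\Omega Q_\beta\nabla^su_0\cdot\nabla^su_0 .\tag{1.3}$$
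*For $0<t<\alpha$,*
$$\|e_\varepsilon\|\le C\varepsilon^t|f|_{t-s}.\tag{1.4}$$
*If $B=A=A^T$, then also $\|e_\varepsilon\|\le C\varepsilon^{1/2}|f|_{1-s}$. The constants do not depend on $\varepsilon$ or $f$.*

Taking $\beta=s$ gives
$$\|L_\varepsilon^{-1}-L_0^{-1}\|_{L^2(\Omega)\to L^2(\Omega)}\le C\varepsilon^s .$$
This holds for all periodic coefficients on $C^1$ domains, and for $B=A=A^T$ on Lipschitz domains.

Each rate in (1.2) is optimal unless all correctors vanish. Indeed, if $Q_\beta\ne0$, the right side of (1.3) is a continuous nonnegative quadratic form in $f\in H^{-s}(\Omega)$. It is positive when $u_0$ is a bump concentrated near an interior point. It is therefore positive on an open dense subset of $H^{\beta-s}(\Omega)$.

**Theorem B (random media).** *Let $0<\beta<2\alpha$, $0<t<\alpha$ and $\delta>0$. There is a random variable $\mathcal X$ with all moments finite such that, almost surely, (1.2) and (1.4) hold for all $\varepsilon$ and $f$ with $C$ replaced by $\mathcal X\varepsilon^{-\delta}$. If $f\in H^{\beta'-s}(\Omega)$ is deterministic and $\beta'>\beta$, there is no loss:*
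$$\lim_{\varepsilon\to0}\varepsilon^{-2\beta}\,\mathbb E\|u_\varepsilon-u_0\|_{s-\beta}^2=\int_\Omega Q_\beta\nabla^su_0\cdot\nabla^su_0<\infty .$$

For local equations on smooth domains the periodic $L^2$ rate is $\varepsilon$, whatever the coefficients [Su]. In the fractional problem the threshold $2\alpha$ is a true barrier, even for smooth data.

**Theorem C (the threshold is sharp).** *Let $0<\kappa<1$. Let $\Omega$ be a smooth bounded domain that coincides with $\{x_n>0\}$ near the origin. Take*
$$A(y)=\operatorname{diag}\big(1,\dots,1,(1-\tfrac12\cos2\pi y_n)^{-1}\big),\qquad B=\kappa I,$$
*so that $A_+=I$, and define $\alpha$ by (C). There is $f\in C^\infty(\overline\Omega)$ such that*
$$\limsup_{\varepsilon\to0}\varepsilon^{-\beta}\int_\Omega f\,(u_0-u_\varepsilon)=+\infty\qquad\text{for every }\beta>2\alpha .$$
*Moreover, $u_0\notin H^{s+t}$ for every $t>\alpha$.*

In this example the energies converge with exponent exactly
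$$\frac2\pi\arccos\Big(\sqrt{1-\kappa}\,\cos\frac{\pi s}2\Big),$$
and no Sobolev norm of $u_\varepsilon-u_0$ has a better exponent. As $\kappa$ varies, this number takes every value in $(s,1)$.

The exponent comes from the following regularity theorem.

**Theorem D.** *For $0\le t<\alpha$, the map $L_0:\widetilde H^{s+t}\to H^{t-s}(\Omega)$ is an isomorphism.*

We do not treat the endpoint $\beta=2\alpha$. We also do not claim optimality of the threshold in (L), or of the bounds on $e_\varepsilon$.

**Methods.** We prove Theorem D by testing with one-sided fractional derivatives of the solution. This is an averaged form of Savaré's translation method [Sa] (see also [BN]), and it yields the sharp exponent. The error estimates use flux correctors [JKO], smoothing at scale $\varepsilon$ [ZP], and duality as in [Su]. The identity $\nabla^s\Lambda^{1-s}=\nabla$, exploited in [KS, CCM], does not respect the exterior condition. Lemma 2.1 controls the resulting error.

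## 2. Preliminaries

We write $(\cdot,\cdot)$ for the $L^2$ product on the whole space, $T_yz=z(\cdot-y)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat z(\xi)=\int e^{-ix\cdot\xi}z\,dx$. We let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $M$ is the Hardy–Littlewood maximal operator. Repeated indices are summed. We use four standard facts.

**(F1)** $\widetilde H^r$ consists of the elements of $H^r$ supported in $\overline\Omega$, and its dual is $H^{-r}(\Omega)$ [Mc, Ch. 3].

**(F2)** Let $0\le t<\frac12$. The indicator of $\Omega$, or of a Lipschitz epigraph, is a multiplier of $H^t$. The Hardy inequality $\|\min(d,1)^{-t}z\|\le C\|z\|_t$ holds [G, §1.4.4]. On the line, $\||x|^{-t}z\|\le C\|\Lambda^tz\|$.

**(F3)** For all real $r$ and $v\in\widetilde H^{s+r}$, we have $\|v\|_{s+r}\le C\|\nabla^sv\|_r$. Indeed, bounded support gives $\sup_{|\xi|\le1}|\hat v|\le C\|v\|_{s+r}$, so very low frequencies can be absorbed. By Hahn–Banach, every $f\in H^{r-s}(\Omega)$ equals $-\operatorname{div}^sF$ in $\Omega$ for some $F$ with $\|F\|_r\le C|f|_{r-s}$.

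**(F4)** For $\zeta\in C_c^\infty$, the commutator $Rv=\nabla^s(\zeta v)-\zeta\nabla^sv$ maps $H^r$ boundedly to $H^{r+1-s}$ for every $r$. This follows from Young's inequality and the bound $|m(\xi)-m(\eta)|\le C\langle\xi-\eta\rangle\langle\eta\rangle^{s-1}$ for $m(\xi)=i\xi|\xi|^{s-1}$.

**Lemma 2.1.**

(a) *If $J\in L^2(\mathbb R^n;\mathbb R^n)$ and $\operatorname{div}^sJ=0$ in $\Omega$, then $\operatorname{div}J$ is smooth in $\Omega$. For $x\in\Omega$ and $m=0,1$,*
$$\sup_{|y-x|\le d(x)/2}|\nabla^m\operatorname{div}J(y)|\le Cd(x)^{-1-m}MJ(x).$$

(b) *If $v\in\widetilde H^s$ and $q=\nabla^sv$, then $q$ is smooth outside $\overline\Omega$, and there $|\nabla q|\le Cd^{-1}Mq$.*

*Proof.* We have $\operatorname{div}J=\Lambda^{1-s}\operatorname{div}^sJ$ and $\nabla q=\nabla^s\Lambda^{1-s}q$, where $\Lambda^{1-s}q=\nabla v$ vanishes outside $\overline\Omega$. After translating and scaling, both statements concern $P_1P_2z$ on $\{|y|\le\frac12\}$, where $z\in L^2$ and $P_2z=0$ in the unit ball. The components of $P_i$ have the form
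$$z\mapsto\int\big(z(\cdot-y)-z\big)k_i(y)\,dy,$$
with $k_i$ smooth away from $0$ and homogeneous of degree $-n-\theta_i$, where $\theta_i\in\{s,1-s\}$.

Let $k$ be a smooth function equal to $k_1$ for $|y|\ge\frac14$. On $\{|y|<\frac34\}$,
$$P_1P_2z=k*P_2z=(P_2k)*z .$$
Split the integral defining $P_2\nabla^mk(x)$ at $|y|=\langle x\rangle/2$. Use the mean value theorem on the inner part and $\nabla^mk\in L^1$ on the outer part. This gives $|\nabla^mP_2k(x)|\le C_m\langle x\rangle^{-n-\theta_2}$. Hence $|\nabla^mP_1P_2z|\le C_mMz(0)$ on $\{|y|\le\frac12\}$. ∎

## 3. Regularity of the homogenized problem

The case $t=0$ of Theorem D is the Lax–Milgram theorem. Fix $0<t<\alpha$.

### 3.1 A one-dimensional inequality

For $e\in\mathbb R^n$, let $D_e$ be the multiplier $(ie\cdot\xi)^{2t}$. With a constant $c_t>0$,
$$D_e=c_t\int_0^\infty(1-T_{he})\,h^{-1-2t}dh.\tag{3.1}$$
On the line, write $D_\pm=D_{\pm1}$, $[z]=\|\Lambda^tz\|$ and $1_-=1_{(-\infty,0)}$.

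**Lemma 3.1.** *For real $z\in H^1(\mathbb R)$,*
$$(z,D_\pm z)=\cos(\pi t)[z]^2,\qquad[1_-z]\le\frac{[z]}{\cos\pi t},\qquad0\le(1_-z,D_+z)\le\frac{[z]^2}{\cos\pi t}.$$
*If $z=\nabla^sU$ with $U\in C_c^\infty(0,\infty)$, then*
$$(1_-z,D_+z)\le\frac{\cos^2(\pi s/2)}{\cos\pi t}[z]^2.\tag{3.2}$$

*Proof.* The identity follows from Plancherel's theorem.

By density in $H^t$, it suffices to prove the second assertion for $z\in C_c^\infty(\mathbb R\setminus\{0\})$. Put $z_-=1_-z$. Since $D_-z_-$ is supported in $(-\infty,0]$,
$$\cos(\pi t)[z_-]^2=(z_-,D_-z_-)=(z,D_-z_-)\le[z][z_-].$$
The upper bound for $(1_-z,D_+z)$ follows by Cauchy–Schwarz. The lower bound follows from (3.1) and $(1_-z,z-T_hz)\ge\frac12\int_{-h}^0z^2$.

For (3.2), define $\hat p=(i\xi)^s\hat U$ and $\hat q=i\operatorname{sgn}(\xi)\hat p$. Then
$$z=\sin(\pi s/2)\,p+\cos(\pi s/2)\,q,\qquad[q]=[z].$$
Both $p$ and $D_+p$ vanish on $(-\infty,0)$. Thus $(1_-z,D_+z)=\cos^2(\pi s/2)(1_-q,D_+q)$, and we apply the general upper bound to $q$. ∎

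### 3.2 Localization

Cover $\overline\Omega$ by finitely many balls such that in each of them, after a rotation, $\Omega$ coincides with an epigraph $\Omega_\varphi=\{x_n>\varphi(x')\}$ with $\operatorname{Lip}\varphi\le\ell$. For interior balls take $\varphi$ constant. In case (C), $\ell$ can be chosen as small as we wish. Take a subordinate smooth partition of unity near $\overline\Omega$, and let $\zeta$ be one of its members.

Let $\mathsf a$ equal $A_+$ on $\Omega_\varphi$ and $A_-$ elsewhere. For $u\in\widetilde H^s$ put
$$f=L_0u,\qquad U=\zeta u,\qquad g=\nabla^sU.$$
Since $\zeta\mathsf a=\zeta a_0$, every $v\in H^s$ supported in $\overline{\Omega_\varphi}$ satisfies
$$(\mathsf ag,\nabla^sv)=\langle f,\zeta v\rangle-(a_0\nabla^su,Rv)+(\mathsf aRu,\nabla^sv).\tag{3.3}$$
By (F2), (F4) and $\|u\|_s\le C|f|_{-s}$,
$$|(\mathsf ag,\nabla^sv)|\le C_\zeta|f|_{t-s}\|v\|_{s-t}.\tag{3.4}$$

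### 3.3 The a priori estimate

We claim that
$$\|u\|_{s+t}\le C|L_0u|_{t-s}\qquad\text{for }u\in\widetilde H^{s+t}.\tag{3.5}$$
By (F2), $L_0:\widetilde H^{s+t}\to H^{t-s}(\Omega)$ is bounded, so we may assume $u\in C_c^\infty(\Omega)$.

For a unit vector $e$, let $[g]_e$ be the $L^2$ norm of the function with Fourier transform $|e\cdot\xi|^t\hat g$. If $e_n\ge\ell|e'|$ and $|e|\le2$, then $D_eU$ is supported in $\overline{\Omega_\varphi}$. So (3.4) gives
$$|(\mathsf ag,D_eg)|\le W,\qquad W:=C_\zeta|f|_{t-s}\|U\|_{s+t}.\tag{3.6}$$
It suffices to prove $[g]_e^2\le CW$ for $n$ independent directions $e$. This gives $\|U\|_{s+t}^2\le C(W+\|U\|_s^2)$, and (3.5) follows by summing over the partition of unity.

**Case (L).** Let $1_-$ now denote the indicator of $\Omega_\varphi^c$, and write
$$\mathsf a=A_+-(1-\kappa)1_-A_++1_-(A_--\kappa A_+).\tag{3.7}$$
If $e$ is a unit vector with $e_n>\ell|e'|$, each line parallel to $e$ meets $\Omega_\varphi$ in a half-line. Apply Lemma 3.1 on these lines to the components of $A_+^{1/2}g$ and $(A_--\kappa A_+)^{1/2}g$. We obtain
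$$(\mathsf ag,D_eg)\ge\Big(\cos\pi t-\frac{1-\kappa}{\cos\pi t}\Big)[A_+^{1/2}g]_e^2 .$$
The constant is positive because $t<\alpha$. These directions span $\mathbb R^n$, so (3.5) follows.

**Case (C).** Put $X=[g]_{e_n}$ and $Y^2=\sum_{j<n}[g]_{e_j}^2$. The constants $c,C$ in this step are independent of the chart and of $\ell\le1$. By Lemma 3.1 on vertical lines, multiplication by $\mathsf a$ is bounded for $[\cdot]_{e_n}$, uniformly in $\varphi$.

*Tangential directions.* Fix $j<n$ and use (3.6) with $e=\pm e_j+\ell e_n$. The symbols of $D_e$ and $D_{\pm e_j}$ differ by at most $C\ell^{2t}|\xi_n|^{2t}$. Adding the two inequalities and writing $T=T_{he_j}$, we get
$$c_t\int_0^\infty\big((1-T)(\mathsf ag),(1-T)g\big)\frac{dh}{h^{1+2t}}\le2W+C\ell^{2t}X^2 .$$
Now
$$(1-T)(\mathsf ag)=(T\mathsf a)(1-T)g+(\mathsf a-T\mathsf a)g,$$
and $\mathsf a-T\mathsf a$ vanishes unless $|x_n-\varphi(x')|\le\ell h$. Hardy's inequality on vertical lines gives
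$$\int_0^\infty\|(\mathsf a-T\mathsf a)g\|^2\frac{dh}{h^{1+2t}}\le C\ell^{2t}\int\frac{|g|^2\,dx}{|x_n-\varphi(x')|^{2t}}\le C\ell^{2t}X^2 .$$
By ellipticity and Young's inequality,
$$Y^2\le CW+C\ell^{2t}X^2.\tag{3.8}$$

*Normal direction.* Let $\hat z=i\xi_n|\xi_n|^{s-1}\hat U$, so that $z$ is the one-dimensional fractional gradient of $U$ on each vertical line. With $\tau=|\xi_n|/|\xi|$ we have $0\le\tau^s-\tau\le1-\tau\le|\xi'|/|\xi|$. Therefore
$$\big|\xi|\xi|^{s-1}-e_n\xi_n|\xi_n|^{s-1}\big|\le2|\xi'||\xi|^{s-1}.\tag{3.9}$$
It follows that $[g-ze_n]_{e_n}\le CY$. Also $[z]_{e_n}\le X$. With $a=\mathsf ae_n\cdot e_n$, (3.6) gives
$$(az,D_{e_n}z)\le W+CXY.$$
On the other hand, (3.7), Lemma 3.1 and (3.2) give
$$(az,D_{e_n}z)\ge(A_+e_n\cdot e_n)\,\frac{\cos^2\pi t-(1-\kappa)\cos^2(\pi s/2)}{\cos\pi t}\,[z]_{e_n}^2 .$$
The constant is positive because $t<\alpha$. Hence $X^2\le C(W+Y^2)$. Combining this with (3.8) and choosing $\ell$ small gives $X^2+Y^2\le CW$. This proves (3.5).

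### 3.4 Proof of Theorem D

It remains to prove surjectivity. First let $A_\pm=I$, $f\in H^{t-s}(\Omega)$ and $u=L_0^{-1}f\in\widetilde H^s$. For $\delta>0$ put
$$m_\delta(\tau)=\Big(\frac{i\tau}{1+i\delta\tau}\Big)^{2t}.$$
This function is bounded and holomorphic for $\operatorname{Im}\tau<0$. On the real axis it satisfies $\operatorname{Re}m_\delta\ge\cos(\pi t)|m_\delta|$ and $|m_\delta|\le|\tau|^{2t}$.

Let $e$ be a unit vector with $e_n>\ell|e'|$. By the Paley–Wiener theorem, $\hat v=m_\delta(e\cdot\xi)\hat U$ defines an admissible test function in (3.4). The finite quantity
$$I_\delta=\int|m_\delta(e\cdot\xi)|\langle\xi\rangle^{2s}|\hat U|^2d\xi$$
therefore satisfies $I_\delta\le C|f|_{t-s}I_\delta^{1/2}+C\|U\|^2$. Letting $\delta\to0$ for $n$ independent directions shows that $U\in H^{s+t}$. Thus $u\in\widetilde H^{s+t}$.

In general, consider the matrices $(1-\vartheta)I+\vartheta A_\pm$ for $0\le\vartheta\le1$. They are uniformly elliptic, their contrast is at least $\kappa$, and they are symmetric in case (L). So (3.5) holds uniformly in $\vartheta$. The method of continuity finishes the proof. ∎

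### 3.5 An endpoint estimate

**Proposition 3.2.** *Suppose that $A_\pm$ are symmetric, $E:=A_--A_+\ge0$, and $|f|_{1-s}\le1$. Then for all $y\in\mathbb R^n$ and $r>0$,*
$$\|(1-T_y)\nabla^su_0\|^2\le C|y|,\qquad\int_{\{d<r\}}E\nabla^su_0\cdot\nabla^su_0\le Cr .$$

*Proof.* Use the notation of §3.2 with $u=u_0$. Let $e$ be a unit vector with $e_n>\ell|e'|$, and let $T=T_{he}$ with $h>0$. Put $\Sigma=\{x\notin\Omega_\varphi:x+he\in\Omega_\varphi\}$. Then $\mathsf a-T^{-1}\mathsf a=E1_\Sigma$, so
$$2(\mathsf ag,(1-T)g)=(\mathsf a(1-T)g,(1-T)g)+\int_\Sigma Eg\cdot g .$$

Take $v=(1-T)U$ in (3.3). The first two terms on its right side are $O(h)$, since $\|v\|_{s-1}\le h\|U\|_s$. The third equals
$$\big((T^{-1}\mathsf a)(1-T^{-1})Ru,\,g\big)+\int_\Sigma ERu\cdot g .$$
Since $Ru\in H^1$, the first summand is $O(h)$. Also $\int_\Sigma|Ru|^2\le Ch$, because $\Sigma$ meets each vertical line in an interval of length $O(h)$. Young's inequality gives
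$$\|(1-T)g\|^2+\int_\Sigma Eg\cdot g\le Ch .$$

The admissible directions span $\mathbb R^n$, so summing over the partition of unity proves the first claim. For $e=e_n$, the last display controls the strip $-h<x_n-\varphi\le0$. By the translation bound it also controls the strip $0<x_n-\varphi\le h$. Since $\zeta\nabla^su_0=g-Ru$, the second claim follows. ∎

## 4. Deterministic error estimates

### 4.1 Correctors and smoothing

In this section we assume only the following. There are functions $\chi_j\in H^1_{\rm loc}$ and matrix fields $\sigma_j,\Psi_j\in L^2_{\rm loc}$, with $\sigma_j$ skew-symmetric, such that
$$A(e_j+\nabla\chi_j)=A_+e_j+\operatorname{div}\sigma_j,\qquad Be_j=A_-e_j+\operatorname{div}\Psi_j .\tag{4.1}$$
Here $(\operatorname{div}\sigma)_i=\partial_k\sigma_{ik}$. We assume that such fields also exist for the transposes $A^T,B^T,A_\pm^T$.

Let $\Phi$ be the sum of $|\chi_j|+|\nabla\chi_j|+|\sigma_j|+|\Psi_j|$ over all $j$ and both families. We assume that, for some $K\ge1$ and $\delta\in[0,1]$,
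$$\|\Phi\|_{L^2(\{|\cdot-y|<1\})}\le K\langle y\rangle^\delta\qquad\text{for all }y.\tag{4.2}$$
For periodic coefficients this holds with $\delta=0$ [JKO, Ch. 1]. Put $K_\varepsilon=K\varepsilon^{-\delta}$. A superscript $\varepsilon$ means evaluation at $x/\varepsilon$. Constants below do not depend on $K$ or $\varepsilon$.

Let $S$ be convolution with a standard mollifier supported in the ball of radius $\varepsilon$. Let $\eta=\min\{1,(d/\varepsilon-3)_+\}$. For any $g\in L^2(\mathbb R^n;\mathbb R^n)$ define
$$Z=\eta Sg,\qquad G=SZ,\qquad w=w[g]=\varepsilon1_\Omega\chi_j^\varepsilon G_j .\tag{4.3}$$
The field $G$ is smooth and vanishes on $\{d\le2\varepsilon\}$. The corrector in §1 is $w_\varepsilon=w[\nabla^su_0]$.

We use the weight $\omega=\varepsilon+\min(d,1)$. For $0\le\gamma<\frac12$, the function $d^{-2\gamma}$ is a Muckenhoupt $A_1$ weight, and so are its truncations, uniformly. Hence $M$ is bounded on $L^2(\omega^{-2\gamma}dx)$ uniformly in $\varepsilon$.

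The weight $\omega$ changes by at most a factor $2$ over distances $\varepsilon$. Thus $|Sz|^2\le S|z|^2$, Fubini's theorem and (4.2) give, for $|\gamma|\le1$,
$$\|\omega^\gamma\langle x\rangle^{-1}\Phi^\varepsilon Sz\|\le CK_\varepsilon\|\omega^\gamma z\|.\tag{4.4}$$
Moreover, $|Z|+\varepsilon|\nabla Z|$ is bounded by a constant times the average of $|g|$ over the ball of radius $\varepsilon$. Therefore
$$\|w\|\le CK_\varepsilon\varepsilon\|g\|,\qquad\|\omega^{-\gamma}\nabla w\|\le CK_\varepsilon\|\omega^{-\gamma}g\|.\tag{4.5}$$

For $0\le\gamma<\frac12$ set
$$N_\gamma(g)=\varepsilon\|\omega^{\gamma-1}g\|+\sup_{|y|\le2\varepsilon}\|\omega^\gamma(g-T_yg)\|_{L^2(\{d>5\varepsilon\})}.$$
Then
$$\|\omega^\gamma(g-G)\|+\varepsilon\|\omega^\gamma\nabla Z\|+\varepsilon\|\omega^{\gamma-1}Z\|\le CN_\gamma(g).\tag{4.6}$$
Indeed, the first term of $N_\gamma$ controls the last term on the left. It also controls the other two on $\{d\le5\varepsilon\}$, where $\omega\le6\varepsilon$. On $\{d>5\varepsilon\}$ we have $G=SSg$ and $Z=Sg$. There $g-G$ and $\varepsilon\nabla Z$ are integrals of $g-T_yg$ over $|y|\le2\varepsilon$ against kernels of bounded mass.

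### 4.2 The comparison lemma

**Lemma 4.1.** *Let $g,H\in L^2(\mathbb R^n;\mathbb R^n)$. Let $q=\nabla^sv$, where $v\in\widetilde H^s$ solves $\operatorname{div}^s(a_\varepsilon^Tq-H)=0$ in $\Omega$. For $0\le\gamma<\frac12$,*
$$\big|((a_0-a_\varepsilon)g,q)-(\nabla w[g],H)\big|\le CK_\varepsilon N_\gamma(g)\big(\|\omega^{-\gamma}q\|+\|\omega^{-\gamma}H\|\big).$$

*Proof.* By (4.6), we may replace $g$ by $G$ in the first term.

*Inside $\Omega$.* By (4.1),
$$(A_+-A^\varepsilon)G=A^\varepsilon\nabla w-\operatorname{div}(\varepsilon\sigma_j^\varepsilon G_j)-\varepsilon(\chi_j^\varepsilon A^\varepsilon-\sigma_j^\varepsilon)\nabla G_j .$$
The middle term, extended by zero, lies in $L^2$ and is divergence free by skew-symmetry. It is therefore orthogonal to the curl-free field $q$. With $J=a_\varepsilon^Tq-H$,
$$(A^\varepsilon\nabla w,q)=(\nabla w,H)-\int_\Omega w\operatorname{div}J,$$
and Lemma 2.1(a) bounds $\operatorname{div}J$.

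*Outside $\Omega$.* By (4.1) and integration by parts,
$$\int_{\Omega^c}(A_--B^\varepsilon)G\cdot q=\varepsilon\int_{\Omega^c}\Psi^\varepsilon_{j,ik}\,\partial_k(G_jq_i).$$
There is no contribution from infinity, since $\langle x\rangle^{-1}\Phi^\varepsilon|G||q|\in L^1$ by (4.4). Lemma 2.1(b) bounds $\nabla q$.

Together these give
$$\big|((a_0-a_\varepsilon)G,q)-(\nabla w,H)\big|\le C\varepsilon\int\Phi^\varepsilon\Big(|S\nabla Z||q|+\frac{|SZ|}{d}\,M(|q|+|H|)\Big).$$
On the support of $G$ we have $d^{-1}\le C\omega^{-1}\langle x\rangle^{-1}$. For large $|x|$, the kernel formula for $\nabla^s$ and (F3) give $|q(x)|\le C|x|^{-n-s}\|q\|$. Since $n+2s>2$, it follows that $\|\omega^{-\gamma}\langle x\rangle q\|\le C\|\omega^{-\gamma}q\|$. Now apply Cauchy–Schwarz, (4.4), (4.6) and the weighted maximal inequality. ∎

### 4.3 Energy and duality estimates

**Proposition 4.2.** *For $0<t<\alpha$,*
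$$\|e_\varepsilon\|\le CK_\varepsilon\varepsilon^t|f|_{t-s},\tag{4.7}$$
$$\|e_\varepsilon\|_{-t}+\|u_\varepsilon-u_0\|_{s-2t}\le CK_\varepsilon^2\varepsilon^{2t}|f|_{2t-s}.\tag{4.8}$$

*Proof.* From now on $g=\nabla^su_0$. Take $H,q$ as in Lemma 4.1. The equations for $v$, $u_\varepsilon$ and $u_0$ give
$$(\nabla^su_\varepsilon-g,H)=(a_\varepsilon(\nabla^su_\varepsilon-g),q)=((a_0-a_\varepsilon)g,q).$$
Hence
$$(e_\varepsilon,H)=((a_0-a_\varepsilon)g,q)-(\nabla w,H).\tag{4.9}$$

*Step 1: the energy estimate.* Since $\varepsilon\omega^{-1}\le\varepsilon^t\omega^{-t}$, Hardy's inequality and Theorem D give
$$N_0(g)\le C\varepsilon^t\|g\|_t\le C\varepsilon^t|f|_{t-s}.\tag{4.10}$$
Also $\|q\|\le C\|H\|$. Lemma 4.1 with $\gamma=0$ proves (4.7).

*Step 2: the adjoint solution near the boundary.* Let $H\in H^t$. The transposed problem has the same $\kappa$ and $\alpha$. Apply (4.7) to it, with datum $-\operatorname{div}^sH$. We obtain $q=q_0+\nabla w^*+e^*$, where $w^*$ is the corrector built from $q_0$, and
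$$\|q_0\|_t\le C\|H\|_t,\qquad\|e^*\|\le CK_\varepsilon\varepsilon^t\|H\|_t.$$
Using (4.5), Hardy's inequality and $\omega\ge\varepsilon$, we find
$$\|\omega^{-t}q\|+\|\omega^{-t}H\|\le CK_\varepsilon\|H\|_t.\tag{4.11}$$

*Step 3: weighted regularity.* We claim that
$$N_t(g)\le C\varepsilon^{2t}|f|_{2t-s}.\tag{4.12}$$
By (F3), write $f=-\operatorname{div}^sF$ with $\|F\|_{2t}\le C|f|_{2t-s}$. Define $g^1$ by
$$\widehat{g^1}=\frac{\xi\,(\xi\cdot\hat F)}{A_+\xi\cdot\xi}.$$
Then $g^1$ is curl free, $\operatorname{div}(A_+g^1)=\operatorname{div}F$, and $\|g^1\|_{2t}\le C\|F\|_{2t}$.

Put $g^2=g-1_\Omega g^1$. In $\Omega$ this field is curl free and satisfies $\operatorname{div}(A_+g^2)=\operatorname{div}(a_0g-F)$. Lemma 2.1(a) applies to $a_0g-F$. The interior estimate for constant-coefficient equations on the ball of radius $d(x)/2$ therefore gives
$$|\nabla g^2|\le Cd^{-1}M\big(|g|+|g^1|+|F|\big).$$
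The same bound holds outside $\overline\Omega$ by Lemma 2.1(b).

The segments from $x$ to $x-y$ in the definition of $N_t$ stay in $\{d>3\varepsilon\}$. Consequently
$$N_t(g)\le C\varepsilon^{2t}\|g^1\|_{2t}+C\varepsilon\big\|\omega^{t-1}M(|g|+|g^1|+|F|)\big\|.$$
Since $2t<1$, we have $\varepsilon\omega^{t-1}\le\varepsilon^{2t}\omega^{-t}$. The weighted maximal inequality, Hardy's inequality and Theorem D give (4.12).

*Step 4: conclusion.* Combine (4.9), (4.11), (4.12) and Lemma 4.1 with $\gamma=t$. This bounds $\|e_\varepsilon\|_{-t}$ as claimed. By (F3) and interpolation,
$$\|u_\varepsilon-u_0\|_{s-2t}\le C\|e_\varepsilon\|_{-t}+C\|w\|^{2t}\|w\|_1^{1-2t}.$$
By (4.5), the last term is at most $CK_\varepsilon\varepsilon^{2t}\|g\|$. ∎

### 4.4 The leading term

For $0<\beta<2\alpha$ and $0<\rho\le\infty$, define a symmetric matrix field by
$$\mathcal Q_\rho(y)p\cdot p=\int_{|z|\le\rho}|\chi_p(y+z)-\chi_p(y)|^2\,\nu_\beta(dz).$$
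Set
$$I_\varepsilon=\int_\Omega\mathcal Q_{1/\varepsilon}(x/\varepsilon)\,G\cdot G\,dx .$$

**Proposition 4.3.** *Let $\beta/2<t<\min(\alpha,\beta)$ and $\mu=\min\{2t-\beta,\ t(1-\beta)\}>0$. Then*
$$\Big|\varepsilon^{-\beta}\|u_\varepsilon-u_0\|_{s-\beta}-I_\varepsilon^{1/2}\Big|\le CK_\varepsilon^2\varepsilon^\mu|f|_{2t-s}.$$

*Proof.* Normalize $|f|_{2t-s}=1$. The function $r=u_\varepsilon-u_0-\Lambda^{1-s}w$ satisfies $\nabla^sr=e_\varepsilon$. Splitting into high and low frequencies and using (4.5) and (4.8), we get
$$\|r\|_{s-\beta}\le C\big(\|e_\varepsilon\|_{-\beta}+\|r\|_{-1}\big)\le CK_\varepsilon^2\varepsilon^{2t}.$$
The symbol $|\xi|^{1-s}\langle\xi\rangle^{s-\beta}-|\xi|^{1-\beta}$ is bounded, and $\|w\|\le CK_\varepsilon\varepsilon$. So, up to an error $CK_\varepsilon^2\varepsilon^{2t}$, the norm $\|u_\varepsilon-u_0\|_{s-\beta}$ equals
$$\|\Lambda^{1-\beta}w\|=\Big(\iint|w(x+h)-w(x)|^2\,dx\,\nu_\beta(dh)\Big)^{1/2}.$$
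Restricting to $|h|\le1$ changes this by at most $C\|w\|$.

In the rest of the proof, $G$ and $Z$ stand for $1_\Omega G$ and $1_\Omega Z$. We still have $G=SZ$. Write
$$w(x+h)-w(x)=\varepsilon\big(\chi_j^\varepsilon(x+h)-\chi_j^\varepsilon(x)\big)G_j(x)+\varepsilon\chi_j^\varepsilon(x+h)\big(G_j(x+h)-G_j(x)\big).$$
By the substitution $h=\varepsilon z$, the first summand has norm exactly $\varepsilon^\beta I_\varepsilon^{1/2}$. By (4.4), the second has norm at most $CK_\varepsilon\varepsilon\|Z\|_{1-\beta}$. Finally, $\|Z\|\le C$, and $\|Z\|_1\le C\varepsilon^{t-1}$ by (4.6) and (4.10). Interpolation gives $\varepsilon\|Z\|_{1-\beta}\le C\varepsilon^{\beta+t(1-\beta)}$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Here $K_\varepsilon=K$, so (1.2) and (1.4) follow from Proposition 4.2.

By (1.2) and density, it suffices to prove (1.3) for smooth $f$. Since $\chi_j$ is periodic and locally $H^1$, we have $\mathcal Q_\rho\to\mathcal Q_\infty$ in $L^1$ of the cell, and $\mathbb E\mathcal Q_\infty=Q_\beta$. For every periodic matrix field $P$, the proof of (4.4) gives
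$$\Big|\int_\Omega P^\varepsilon G\cdot G\Big|\le C\,\mathbb E|P|\,\|g\|^2 .$$
If $P$ is bounded, this integral converges to $\int_\Omega(\mathbb EP)g\cdot g$, because $G\to g$ in $L^2$. Approximating $\mathcal Q_\infty$ by bounded fields gives $I_\varepsilon\to\int_\Omega Q_\beta g\cdot g$. Proposition 4.3 now yields (1.3).

Finally, let $B=A=A^T$ and $|f|_{1-s}\le1$. Let $\Pi$ be the orthogonal projection onto the range of $E=A_--A_+$. Split $g=\Pi g+g'$ in the right side of (4.9), which is linear in $g$.

Proposition 3.2 and a dyadic decomposition in $d$ give $N_0(\Pi g)\le C\varepsilon^{1/2}$. By Lemma 4.1, the contribution of $\Pi g$ is at most $C\varepsilon^{1/2}\|H\|$.

For $p\in\ker E$, (1.1) gives $\chi_p=0$. Thus $w[g']=0$, and $(a_0-a_\varepsilon)p=-p_j(\operatorname{div}\sigma_j)^\varepsilon$ on all of $\mathbb R^n$. By skew-symmetry, as in Lemma 4.1,
$$((a_0-a_\varepsilon)SSg',q)=\varepsilon(\sigma_j^\varepsilon S\nabla Sg_j',q).$$
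The periodic version of (4.4) needs no factor $\langle x\rangle^{-1}$. Hence, by Proposition 3.2,
$$|((a_0-a_\varepsilon)g',q)|\le C\sup_{|y|\le2\varepsilon}\|g'-T_yg'\|\,\|q\|\le C\varepsilon^{1/2}\|H\|.$$
This proves the last assertion. ∎

**Proof of Theorem B.** We use the following consequence of [GO, Corollary 2]. For a stationary uniformly elliptic field with a finite range of dependence, there are $\chi_j,\sigma_j$ satisfying (4.1), with stationary square-integrable gradients, such that for all $p<\infty$
$$\mathbb E\,\|(\chi_j,\sigma_j)\|^p_{L^2(\{|\cdot-y|<1\})}\le C_p\log^{p/2}(2+|y|).\tag{5.1}$$
Symmetry is not required. By Caccioppoli's inequality, $\nabla\chi_j$ satisfies the same bound.

To construct $\Psi_j$, let $b$ be an entry of $B-\mathbb EB$, and let $\mathcal E$ be the fundamental solution of $\Delta$. Put
$$\psi(y)=\int\big[\nabla\mathcal E(y-z)-1_{\{|z|>1\}}\nabla\mathcal E(-z)\big]b(z)\,dz,$$
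understood as a sum over unit cubes. The summands are centered and split into finitely many families, each consisting of independent variables. They are bounded by numbers $c_k(y)$ with $\sum_kc_k(y)^2\le C\log(2+|y|)$. By Hoeffding's inequality, the sum converges in every $L^p$ of the probability space, locally uniformly in $y$, and $\psi$ satisfies the bound (5.1). Also $\operatorname{div}\psi=b$. These fields are the rows of $\Psi_j$.

The same constructions apply to the transposes. Sum (5.1) over a fine lattice with weight $\langle y\rangle^{-p\delta}$, where $p\delta>n$. This shows that, for every $\delta\in(0,1]$, (4.2) holds with a random $K$ having all moments finite. The first assertion follows from Proposition 4.2 after renaming $\delta$.

The increments of $\chi_j$ are stationary, and
$$\mathbb E|\chi_j(\cdot+z)-\chi_j|^2\le C\min\{|z|^2,\log(2+|z|)\}.$$
Thus $\mathbb E\mathcal Q_\rho$ is a constant matrix, and it converges to the finite matrix $Q_\beta$ as $\rho\to\infty$. Since $G$ is deterministic, $\mathbb EI_\varepsilon\to\int_\Omega Q_\beta g\cdot g$. Apply Proposition 4.3 with $2t\le\beta'$ and $2\delta<\mu$, and take the $L^2$ norm in probability. ∎

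## 6. Proof of Theorem C

Here $A_+=I$, $A_-=\kappa I$ and $\alpha<\frac12$. For $0<r<1$ define the seminorm
$$m_r(f)=\|e_n\cdot\nabla^sL_0^{-1}f\|_{L^2(\Omega\cap\{|x_n|<r\})}.$$

**Step 1: a singular solution.** We construct $f_*$, belonging to $H^{t-s}(\Omega)$ for every $t<\frac12$, such that
$$m_r(f_*)\ge cr^\alpha\quad\text{for small }r.\tag{6.1}$$

Put $\nu=\frac12+\alpha$ and $\theta=\pi s/2$. Choose $\phi\in C_c^\infty(\mathbb R^{n-1})$ with $\phi(0)=1$, and define
$$\hat U(\xi)=\hat\phi(\xi')(1+i\xi_n)^{-s-\nu}.$$
Then $U\in H^s$ is supported in $\{x_n\ge0\}$. Let
$$k_\pm(x_n)=\frac{1_{\{\pm x_n>0\}}|x_n|^{\nu-1}e^{-|x_n|}}{\Gamma(\nu)},\qquad\text{so that}\quad\hat k_\pm(\tau)=(1\pm i\tau)^{-\nu}.$$
The positive numbers
$$c_+=\frac{\sin(\theta+\pi\alpha)}{\cos\pi\alpha},\qquad c_-=\frac{\cos\theta}{\cos\pi\alpha}$$
satisfy $ie^{-i\theta}=c_++c_-e^{i\pi\nu}$. Compare leading terms as $\tau\to+\infty$, and take complex conjugates for $\tau\to-\infty$. This gives
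$$i\tau|\tau|^{s-1}(1+i\tau)^{-s-\nu}=c_+\hat k_++c_-\hat k_-+O(\langle\tau\rangle^{-1-\nu}).$$
By (3.9) and $\nu>\frac12$, it follows that
$$\nabla^sU=\phi\,(c_+k_++c_-k_-)e_n+V,\qquad V\in H^1.\tag{6.2}$$

In the same way,
$$i\tau|\tau|^{s-1}(c_+\hat k_++\kappa c_-\hat k_-)=c_0(1-i\tau)^{s-\nu}+O(\langle\tau\rangle^{s-1-\nu})\tag{6.3}$$
for $\tau>0$, with $c_0=c_+e^{i(\theta-\pi\alpha)}+i\kappa c_-e^{i\theta}$. The definition of $\alpha$ gives
$$\operatorname{Im}c_0=\frac{\cos^2\pi\alpha-(1-\kappa)\cos^2\theta}{\cos\pi\alpha}=0 .$$
So (6.3) also holds for $\tau<0$. Its main term is the Fourier transform of a distribution supported in $(-\infty,0]$.

Let $\mathsf a=1$ for $x_n>0$ and $\mathsf a=\kappa$ for $x_n<0$. By (F2), $\mathsf aV\in H^t$ for all $t<\frac12$. Thus (3.9), (6.2) and (6.3) show that $\operatorname{div}^s(\mathsf a\nabla^sU)$ agrees in $\{x_n>0\}$ with an element of $H^{t-s}$.

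Take a cutoff $\zeta$ equal to $1$ near $0$ and supported where $\Omega$ coincides with the half-space. Set $u_*=\zeta U$ and $f_*=L_0u_*$. Identity (3.3), with the roles of $\Omega$ and the half-space exchanged, shows that $f_*\in H^{t-s}(\Omega)$ for all $t<\frac12$.

By (F4) and (6.2), in $\Omega$ the function $e_n\cdot\nabla^su_*$ equals $c_+\zeta\phi k_+$ plus an $H^1$ function. Therefore $m_r(f_*)\ge cr^\alpha-Cr^{1/2}$, which proves (6.1).

**Step 2: smooth data.** We claim that some $f\in C^\infty(\overline\Omega)$ satisfies
$$\sup_{0<r<1}r^{-\gamma}m_r(f)=\infty\qquad\text{for every }\gamma>\alpha.\tag{6.4}$$
Regard $m_r$ as a seminorm on the Fréchet space $\bigcap_kH^k$, by restriction to $\Omega$. By Baire's theorem, it suffices to show that for each fixed $\gamma>\alpha$ the supremum is finite only on a meagre set.

Suppose otherwise. By the Banach–Steinhaus theorem, $m_r(f)\le Cr^\gamma\|f\|_k$ for some $k$. Theorem D and Hardy's inequality in $x_n$ give $m_r(f)\le C_tr^t\|f\|_{t-s}$ for $t<\alpha$. Interpolating, for $0<\vartheta<1$,
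$$m_r(f)\le Cr^{(1-\vartheta)t+\vartheta\gamma}\,\|f\|_{(1-\vartheta)(t-s)+\vartheta k}.$$
Choose $\vartheta$ so small that $(1-\vartheta)(\alpha-s)+\vartheta k<\frac12-s$. Then choose $t$ so close to $\alpha$ that $(1-\vartheta)t+\vartheta\gamma>\alpha$. Applied to an extension of $f_*$, this estimate contradicts (6.1).

Fix $f$ satisfying (6.4). By Hardy's inequality, $u_0\notin H^{s+t}$ for $t>\alpha$.

**Step 3: the energy error.** Let $g=\nabla^su_0$ and $q=\nabla^su_\varepsilon$. Completing the square gives
$$\langle f,u_\varepsilon\rangle=2(a_0g,q)-(a_\varepsilon q,q)\le(a_\varepsilon^{-1}a_0g,a_0g)=\langle f,u_0\rangle-\frac12\int_\Omega\cos\Big(\frac{2\pi x_n}\varepsilon\Big)g_n^2\,dx .$$
Suppose that $\langle f,u_0-u_\varepsilon\rangle\le C\varepsilon^\beta$ for all small $\varepsilon$, with some $\beta>2\alpha$. We may assume $\beta<1$. Then
$$\int_\Omega\cos(\tau x_n)\,g_n^2\,dx\le C\tau^{-\beta}\qquad\text{for all }\tau>0,$$
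since the bound is trivial for bounded $\tau$. Multiply by $re^{-r\tau}$ and integrate over $\tau>0$:
$$\int_\Omega\frac{r^2}{r^2+x_n^2}\,g_n^2\,dx\le C\,\Gamma(1-\beta)\,r^\beta .$$
Thus $m_r(f)\le Cr^{\beta/2}$ with $\beta/2>\alpha$. This contradicts (6.4). ∎
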